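# A short proof of the asymptotic expansion for convection-dominated transport in a thin junction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mel'nyk and Rohde constructed a complete asymptotic expansion for convection–diffusion at Péclet number of order $1/\varepsilon$ in a junction of tubes of width $\varepsilon$. We give a short, self-contained proof of their theorem. One application of the Lax–Milgram lemma solves the node problems and determines the vertex conditions. One barrier gives uniform stability. With $M$ terms we obtain the error $O(\varepsilon^M)$, which improves both of their rates. We also determine when those rates hold for their particular way of gluing the terms: they fail for large $M$.

## 1. Introduction

### Known results

Mel'nyk and Rohde [1, Theorem 5.1] study the solution $u_\varepsilon$ of problem (2) below. They build regular, node-layer and boundary-layer coefficients and glue them at distance $\varepsilon^\gamma$ from the node, where $\frac23<\gamma<1$. Their theorem says that the resulting series is an asymptotic expansion of $u_\varepsilon$, uniformly and in $L^2(0,T;H^1)$, and that its partial sums satisfy
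$$
\sup|u_\varepsilon-\mathcal U_{M-1}|\le C_M\varepsilon^{M-\gamma},\qquad
\|\nabla(u_\varepsilon-\mathcal U_{M-1})\|_{L^2}\le C_M\varepsilon^{M-1-\gamma}.\tag{1}
$$
All references to [1] are to the arXiv text.

Their proof imports a solvability theorem for the node problem from Mel'nyk and Klevtsovskiy [2]. The later papers [3, 4, 5] adapt the scheme to semilinear problems, strong boundary sources and fractures. I know of no other proof. Egger and Philippi [6] treat the vanishing-diffusion limit on one-dimensional networks.

Pettersson and Piatnitski [7] study stationary convection–diffusion in a cylinder with two ends. They show that the direction of the drift decides which limits at infinity can be prescribed. Their coefficients are more general than ours, and their proof uses exhaustion, Harnack's inequality and earlier half-cylinder theory.

### What is new

The proof is simpler in three places.

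| Step | In [1] | Here |
|---|---|---|
| Node | An imported solvability theorem, vertex conditions computed at every order, and two flow regimes | One coercive form, for any number of inlets and outlets |
| Stability | A case analysis of maximum points, with the boundary point lemma and two substitutions | Comparison with one explicit function |
| Residual | Matching on an intermediate scale $\varepsilon^\gamma$ | An additive sum of bounded terms |

The conclusion is also stronger. The same coefficients, summed additively, give $O(\varepsilon^M)$ in both norms of (1), for every $M$. The flow in the node need not be a potential flow.

Two assertions of [1] need correction. First, for the sums $\mathcal U_{M-1}$ the true uniform error has order $\varepsilon^{\gamma M}$. We prove (1) for these sums for exactly the pairs $(M,\gamma)$ for which it is true. Second, the extra vertex condition imposed in [1] for two outlets is false in general. Section 6 gives the details.

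The coefficient problems are those of [1]. Our barrier is related to the quadratic multiplier in [1, Lemma 5.1], and we deduce the gradient bound from the uniform bound as is done there. Additive composite expansions and conjugation by exponential weights are classical devices, associated with Vishik–Lyusternik and with Agmon and Combes–Thomas. The key point here is to weight the cross-sectional mean and the oscillation about it *differently*.

## 2. Setting and theorem

### The problem

The junction $\Omega_\varepsilon\subset\mathbb R^3$ consists of a node $\varepsilon\Xi^0$, with $\Xi^0$ bounded, and finitely many disjoint branches attached to it. In its own Cartesian coordinates $(s,x')\in\mathbb R\times\mathbb R^2$, a branch is
$$
\varepsilon\ell_0<s<\ell,\qquad |y|<h(s),\qquad\text{where } y=x'/\varepsilon .
$$
Here $\ell_0>0$. Each branch has its own $\ell,h,a,A,v,B,\varphi,q$; we omit the branch index. Put
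$$
\xi=x/\varepsilon,\qquad z=s/\varepsilon,\qquad \zeta=(\ell-s)/\varepsilon .
$$
Let $\Xi$ be $\Xi^0$ with the cylinders $\{z\ge\ell_0,\ |y|<h(0)\}$ attached. It is a connected domain with $C^2$ boundary.

With $J(u)=V_\varepsilon u-\varepsilon D_\varepsilon\nabla u$, the problem is
$$
\begin{aligned}
&Lu_\varepsilon:=\partial_tu_\varepsilon+\operatorname{div}J(u_\varepsilon)=0&&\text{in }\Omega_\varepsilon\times(0,T),\\
&J(u_\varepsilon)\cdot\nu=\varepsilon\varphi(s,y,t)&&\text{on the branch walls},\\
&J(u_\varepsilon)\cdot\nu=\varphi^0(\xi,t)&&\text{on the node wall},\\
&u_\varepsilon|_{s=\ell}=q(t),\qquad u_\varepsilon|_{t=0}=0 .
\end{aligned}\tag{2}
$$
Call a function *causal* if it is smooth in $t$ and remains so when extended by zero to $t<0$. We assume the following.

* **(H1)** In a branch, $D_\varepsilon=\operatorname{diag}(a,A(y))$ and $V_\varepsilon=(v(s),\varepsilon B(s,y))$. Here $a>0$ is constant, $A$ is symmetric positive definite, $h>0$, and $A,B,v,h$ are smooth. Either $v<0$ (an *inlet*) or $v>0$ (an *outlet*).
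* **(H2)** For some $0<d<\ell/2$, the functions $h',B,\varphi$ vanish in the *end zones* $s\le d$ and $s\ge\ell-d$. Also, $v$ is constant for $s\le d$.
* **(H3)** In the node and for $s\le d$, we have $D_\varepsilon=D(\xi)$ and $V_\varepsilon=V(\xi)$. The matrix $D$ is symmetric, uniformly positive definite and Lipschitz on $\Xi$. The field $V$ is bounded, divergence free and tangent to the wall, in the sense that $\int_\Xi V\cdot\nabla\eta=0$ for all $\eta\in W^{1,1}(\Xi)$.
* **(H4)** The data $q,\varphi$ are smooth and causal. The function $\varphi^0$ is causal with values in $C^1(\partial\Xi)$ and vanishes on the cylinder walls.

These conditions follow from the assumptions of [1, Section 2 and Remark 3.2].

Equations are understood weakly. Thus $L\psi=f$, $J(\psi)\cdot\nu=g$ means
$$
\langle\partial_t\psi,\eta\rangle-\int_{\Omega_\varepsilon}J(\psi)\cdot\nabla\eta=\int_{\Omega_\varepsilon}f\eta-\int_{\rm walls}g\eta\tag{3}
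$$
for all $\eta\in H^1(\Omega_\varepsilon)$ vanishing at $s=\ell$. By Lions' theorem, (2) has a unique weak solution. It is the classical solution whenever that exists. We use the norm
$$
\|\psi\|_*=\|\psi\|_{L^\infty(\Omega_\varepsilon\times(0,T))}+\|\nabla\psi\|_{L^2(\Omega_\varepsilon\times(0,T))}.
$$
Throughout, $\varepsilon$ is small and constants do not depend on it.

### The coefficient problems

Terms with a negative index are zero.

**Regular terms.** Put $e=y/|y|$ and $\Lambda=(1+\varepsilon^2h'^2)^{1/2}=\sum_k\varepsilon^k\Lambda_k(s)$. The wall normal is $(-\varepsilon h',e)/\Lambda$. So for $U=U(s,y,t)$,
$$
\begin{aligned}
LU&=\partial_tU+\partial_s(vU-\varepsilon a\,\partial_sU)+\operatorname{div}_y(BU-\varepsilon^{-1}A\nabla_yU),\\
\varepsilon^{-1}\Lambda\,J(U)\cdot\nu&=(BU-\varepsilon^{-1}A\nabla_yU)\cdot e-h'(vU-\varepsilon a\,\partial_sU).
\end{aligned}\tag{4}
$$
We seek smooth $U_k=w_k(s,t)+u_k(s,y,t)$, where $u_k$ has zero mean in $y$ and $u_0=0$. Set
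$$
X_k=vU_k-a\,\partial_sU_{k-1},\qquad Y_k=BU_k-A\nabla_yu_{k+1}.
$$
Collecting powers of $\varepsilon$ in (4) gives
$$
\partial_tU_k+\partial_sX_k+\operatorname{div}_yY_k=0\quad(|y|<h),\qquad
Y_k\cdot e-h'X_k=\Lambda_k\varphi\quad(|y|=h).\tag{5}
$$
On inlets we add to (5) the condition $w_k(\ell,t)=\delta_{k0}q(t)$.

**Node terms.** On each cylinder put
$$
P_k=\sum_{j=0}^k\frac{z^j}{j!}\,\partial_s^jw_{k-j}(0,t).
$$
Fix a smooth $\chi(z)$ that is $0$ in the node and for $z\le\ell_0+1$, and is $1$ for $z\ge\ell_0+2$. Say that $R$ *decays* if $|R|+|\nabla R|\le Ce^{-\beta|\xi|}$ for some $\beta>0$. With $\mathcal L=-\operatorname{div}_\xi D\nabla_\xi+V\cdot\nabla_\xi$, we require
$$
\mathcal LN_k=-\partial_tN_{k-1}\ \text{ in }\Xi,\qquad -D\nabla N_k\cdot\nu=\delta_{k0}\varphi^0,\qquad R_k:=N_k-\chi P_k\ \text{ decays}.\tag{6}
$$

**Outlet layers.** On inlets, $\Pi_k=0$. On an outlet, let $\sum_j\mu_j\sigma^j$ be the Taylor series of $v(\ell-\sigma)$. We require $\Pi_k(\zeta,t)$ to satisfy
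$$
\begin{gathered}
a\,\partial_\zeta^2\Pi_k+\sum_{j=0}^k\partial_\zeta(\mu_j\zeta^j\Pi_{k-j})=\partial_t\Pi_{k-1},\\
\Pi_k(0,t)=\delta_{k0}q(t)-w_k(\ell,t),\qquad\Pi_k(\infty,t)=0 .
\end{gathered}\tag{7}
$$
In [1], $v$ is taken constant near $\ell$, so only $j=0$ occurs.

### The theorem

Fix a smooth $\kappa$ with $0\le\kappa\le1$, equal to $1$ in the node and for $s\le d/2$, and to $0$ for $s\ge d$. Define
$$
S_K=\sum_{k=0}^K\varepsilon^kZ_k,\qquad Z_k=\chi(z)U_k+\kappa(s)R_k+\kappa(\ell-s)\Pi_k .
$$
In the node this means $Z_k=R_k=N_k$. The partial sums of [1] are
$$
\mathcal U_K=\sum_{k=0}^K\varepsilon^k\big(\chi_\gamma U_k+(1-\chi_\gamma)N_k+\kappa(\ell-s)\Pi_k\big).
$$
Here $\chi_\gamma$ is a fixed smooth function of $s/\varepsilon^\gamma$. It is $0$ in the node and for $s\le2\ell_0\varepsilon^\gamma$, and $1$ for $s\ge3\ell_0\varepsilon^\gamma$. Choosing another fixed cut-off in front of $\Pi_k$ makes an exponentially small change.

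**Theorem.** *Assume (H1)–(H4). Problems (5)–(7) have exactly one causal solution $(U_k,N_k,\Pi_k)_{k\ge0}$. For all $M\ge1$ and $\gamma\in(0,1)$, the following hold for small $\varepsilon$.*

**(a)** $\|u_\varepsilon-S_{M-1}\|_*\le C_M\,\varepsilon^M$.

**(b)** *The series of [1] is an asymptotic expansion in both norms, with*
$$
\sup|u_\varepsilon-\mathcal U_{M-1}|\le C\varepsilon^{\gamma M},\qquad
\|\nabla(u_\varepsilon-\mathcal U_{M-1})\|_{L^2}\le C\big(\varepsilon^{\gamma M+1-\gamma/2}+\varepsilon^M\big).
$$

**(c)** *If $w_0(0,\cdot)\not\equiv0$ on some branch, then for some $c>0$,*
$$
\sup|u_\varepsilon-\mathcal U_{M-1}|\ge c\,\varepsilon^{\gamma M},\qquad
\|\nabla(u_\varepsilon-\mathcal U_{M-1})\|_{L^2}\ge c\,\varepsilon^{\gamma M+1-\gamma/2}-C\varepsilon^M .
$$

We use two textbook facts about elliptic equations, neither of which involves $\varepsilon$ (see [8, Chapter 2]).

* **(E1)** On a disc, the Neumann problem for $\operatorname{div}_yA\nabla_y$ with smooth data is solvable exactly when the data satisfy the integral compatibility condition. The zero-mean solution is unique, smooth, and smooth in parameters. A varying radius is covered by rescaling to the unit disc.
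* **(E2)** Let $Q_r=\Xi\cap\{|\xi-\xi_0|<r\}$. A weak solution of $\mathcal LN=F$, $-D\nabla N\cdot\nu=g$ satisfies
$$
\|N\|_{C^1(\overline{Q_1})}\le C\big(\|N\|_{H^1(Q_2)}+\|F\|_{L^\infty(Q_2)}+\|g\|_{C^1(\partial\Xi\cap\overline{Q_2})}\big).
$$
This is the local $W^{2,p}$ estimate followed by Sobolev embedding. The constant is independent of $\xi_0$ because the cylinders are translation invariant.

## 3. Two lemmas

**Lemma 1 (node problem).** *For each $\alpha>0$ there are $\beta,C>0$ with the following property. Let $e^{\alpha|\xi|}F\in L^\infty(\Xi)$, and let $g\in C^1(\partial\Xi)$ vanish on the cylinder walls. Then*
$$
\mathcal LN=F,\qquad -D\nabla N\cdot\nu=g
$$
*has a solution $N=R+\chi c$, where $c$ is a constant on each outlet, $c=0$ on the inlets, and*
$$
|c|+\sup e^{\beta|\xi|}(|R|+|\nabla R|)\le C\big(\|e^{\alpha|\xi|}F\|_\infty+\|g\|_{C^1}\big).
$$
*It is the only solution of this form with $e^{\beta'|\xi|}R\in H^1(\Xi)$ for some $\beta'>0$.*

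*Proof.* The weak formulation is
$$
b(N,\eta):=\int_\Xi \big(D\nabla N\cdot\nabla\eta+(V\cdot\nabla N)\eta\big)=\int_\Xi F\eta-\int_{\partial\Xi}g\eta
$$
for $\eta\in H^1(\Xi)$ of bounded support.

On each cylinder put $r=z-\ell_0$ and $v=v(0)$. Split $f=\bar f(r)+f^\circ$, where $\bar f$ is the cross-sectional mean. Define
$$
Ef=\begin{cases}f&\text{in the node},\\ e^{\beta r}\bar f+e^{\beta r}f^\circ&\text{on inlets},\\ e^{-\beta r}\bar f+e^{\beta r}f^\circ&\text{on outlets}.\end{cases}
$$
The weights equal $1$ at $r=0$. Hence $E$ and $E^{-1}$ preserve local $H^1$ regularity and boundedness of supports. Set $b_\beta(f,\eta)=b(E^{-1}f,E\eta)$.

*Coercivity.* Since $a$ and $v$ are constant on a cylinder, the cross terms between means and oscillations integrate to zero. A component with weight $e^{\lambda r}$ contributes the integral of
$$
a(f_r-\lambda f)(\eta_r+\lambda\eta)+A\nabla_yf\cdot\nabla_y\eta+v(f_r-\lambda f)\eta .
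$$
So $b_\beta$ extends to a bounded form on $H^1(\Xi)$. By (H3), $\int_\Xi fV\cdot\nabla f=0$. Therefore
$$
b_\beta(f,f)=\int_\Xi D\nabla f\cdot\nabla f+\sum_{\rm cylinders}\int\Big[(\beta|v|-a\beta^2)\,\bar f^{\,2}-(\beta v+a\beta^2)(f^\circ)^2\Big].
$$
Take $\beta<\alpha$, with $\beta<|v|/a$ on every cylinder. The coefficient of $\bar f^{\,2}$ is then positive. Poincaré's inequality on the disc gives $\int(f^\circ)^2\le C\int|\nabla_yf|^2$, so for small $\beta$ the last term is absorbed by the first integral. Thus $b_\beta(f,f)$ controls $\nabla f$ in $L^2(\Xi)$ and $f$ in $L^2$ of the cylinders. Poincaré's inequality on $\Xi$ truncated at $r=1$ controls $f$ in the node. Hence $b_\beta$ is coercive for all small $\beta>0$.

*Existence.* The functional $\eta\mapsto\int F\,E\eta-\int g\eta$ is bounded on $H^1(\Xi)$ because $\beta<\alpha$. Lax–Milgram gives $f\in H^1(\Xi)$ such that $N=E^{-1}f$ is a weak solution.

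By the choice of weights, only the means on the outlets can fail to decay in $H^1$. There $-a\bar N''+v\bar N'=\bar F$, so
$$
\bar N'(r)=\frac1a\int_r^\infty e^{v(r-\rho)/a}\,\bar F(\rho)\,d\rho+C_0e^{vr/a}.
$$
Since $e^{-\beta r}\bar N'\in L^2$ and $\beta<v/a$, we have $C_0=0$. Thus $\bar N'=O(e^{-\alpha r})$ and $\bar N=c+O(e^{-\alpha r})$ for a constant $c$.

Hence $R=N-\chi c$ satisfies $e^{\beta|\xi|}R\in H^1(\Xi)$. This norm and $|c|$ are bounded by the norms of the data. Applying (E2) to $\mathcal LR=F-\mathcal L(\chi c)$ gives the pointwise bound.

*Uniqueness.* Suppose $F=g=0$. For small $\beta$ we have $EN\in H^1(\Xi)$, and $b_\beta(EN,\eta)=0$ for all $\eta$ of bounded support. Density and coercivity give $N=0$. ∎

The solution operator is linear and bounded, so causal data give causal solutions.

**Lemma 2 (stability).** *Let $L\psi=f$ and $J(\psi)\cdot\nu=g$, with $\psi=0$ at $s=\ell$ and at $t=0$. Suppose that $|f|\le\delta$, that $|g|\le\varepsilon\delta$, and that $g=0$ on the node wall and in the end zones. Then $\|\psi\|_*\le C\delta$.*

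*Proof.* Let $\theta(s)=1-\kappa(s)-\kappa(\ell-s)\ge0$. Put
$$
\omega=1+\varepsilon m\,\theta(s)|y|^2\ \text{ in the branches},\qquad\omega=1\ \text{ in the node}.
$$
For fixed $m>0$ and small $\varepsilon$ we have $1\le\omega\le2$ and $\Lambda\le2$. Since $h'\theta'=0$, formula (4) gives
$$
\varepsilon^{-1}\Lambda\,J(\omega)\cdot\nu=-2m\theta h\,(Ae\cdot e)+(B\cdot e-h'v)\,\omega .
$$
The last term vanishes in the end zones, and $\theta=1$ between them. Choose $m$ so that $2mh\,(Ae\cdot e)\ge2+2|B\cdot e-h'v|$. Then $J(\omega)\cdot\nu\le-\varepsilon$ between the end zones, and $J(\omega)\cdot\nu\le0$ on all walls.

By (4) and (H3), $|L\omega|\le C_1$. With $\lambda=C_1+1$ we get $L(e^{\lambda t}\omega)\ge1$.

So $p=\pm\psi-\delta e^{\lambda t}\omega$ satisfies $Lp\le0$ and $J(p)\cdot\nu\ge0$, and $p\le0$ at $s=\ell$ and at $t=0$. Testing (3) with $p_+$ gives, in $L^2(\Omega_\varepsilon)$ norms,
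$$
\tfrac12\tfrac{d}{dt}\|p_+\|^2+c\varepsilon\|\nabla p_+\|^2\le C\|p_+\|\,\|\nabla p_+\| .
$$
Young's and Gronwall's inequalities, at fixed $\varepsilon$, give $p_+=0$. Thus $|\psi|\le2e^{\lambda T}\delta$.

Now test (3) with $\psi$ and integrate in time. The volume is $O(\varepsilon^2)$ and the wall area is $O(\varepsilon)$, so
$$
c\varepsilon\|\nabla\psi\|_{L^2}^2\le C\varepsilon\delta\,\|\nabla\psi\|_{L^2}+C\varepsilon^2\delta^2 .
$$
Hence $\|\nabla\psi\|_{L^2}\le C\delta$. ∎

## 4. Construction of the coefficients

Problem (5) is a Neumann problem for $u_{k+1}$. Integrate it over the disc and use $\partial_s\int X_k\,dy=\int\partial_sX_k\,dy+h'\oint X_k$. The compatibility condition becomes
$$
\partial_t(\pi h^2w_k)+\partial_s(\pi h^2v\,w_k)=f_k:=a\,\partial_s\!\int_{|y|<h}\!\partial_sU_{k-1}\,dy-\Lambda_k\oint_{|y|=h}\varphi .\tag{8}
$$
Let $s_*$ be the upstream end: $s_*=\ell$ on an inlet and $s_*=0$ on an outlet. Put $\tau(s)=\int_{s_*}^sd\sigma/v(\sigma)\ge0$ and $\Phi=\pi h^2v\,w_k$. Integration along characteristics gives
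$$
\Phi(s,t)=\Phi(s_*,t-\tau(s))+\int_{s_*}^sf_k\big(\sigma,\,t-\tau(s)+\tau(\sigma)\big)\,d\sigma .\tag{9}
$$
So smooth causal $f_k$ and $w_k(s_*,\cdot)$ determine a unique smooth causal $w_k$.

We now argue by induction, following the flow. Suppose that $U_j,N_j,\Pi_j$ for $j<k$, and also $u_k$, are known and solve (5)–(7) at all orders $j<k$. Suppose that $u_0,\dots,u_k$ vanish in the end zones. For $k=0$ this only says $u_0=0$.

**Step 1: inlets.** Formula (9) with $w_k(\ell,t)=\delta_{k0}q(t)$ gives $w_k$.

**Step 2: node.** For $s\le d$ and $j<k$, equation (8) reads
$$
\partial_tw_j+v\,\partial_sw_j=a\,\partial_s^2w_{j-1}.\tag{10}
$$
The coefficient of $z^i/i!$ in $\mathcal LP_k+\partial_tP_{k-1}$ is
$$
\partial_s^i\big(\partial_tw_j+v\,\partial_sw_j-a\,\partial_s^2w_{j-1}\big)(0,t),\qquad j=k-1-i,
$$
which is zero. Thus $\mathcal LP_k=-\partial_tP_{k-1}$, whatever the constant term of $P_k$ may be.

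The only unknown parts of $P_k$ are the constant terms $w_k(0,t)$ on the outlets. Let $P_k^*$ be $P_k$ without them, and put
$$
F=-\partial_tN_{k-1}-\mathcal L(\chi P_k^*).
$$
For $z>\ell_0+2$ we have $F=-\partial_tR_{k-1}$, which decays together with all its time derivatives. Lemma 1 with $g=\delta_{k0}\varphi^0$ gives a solution $R+\chi c$. Then (6) holds exactly when $R_k=R$ and $w_k(0,t)=c(t)$ on each outlet.

**Step 3: outlets.** Formula (9) with these values gives $w_k$.

**Step 4: layers.** By induction, each earlier $\Pi_j$ is a polynomial in $\zeta$ times $e^{-\mu_0\zeta/a}$, where $\mu_0=v(\ell)>0$. Put $\Pi_k=p\,e^{-\mu_0\zeta/a}$. Then (7) prescribes $p(0)$ and sets $ap''-\mu_0p'$ equal to a known polynomial. This has a unique polynomial solution $p$. There is no other solution of (7), since the homogeneous solutions are spanned by $1$ and $e^{-\mu_0\zeta/a}$.

**Step 5: cross-sections.** Since (8) holds, (E1) gives $u_{k+1}$. In the end zones the boundary data vanish and the source is independent of $y$. Compatibility forces the source to vanish, so $u_{k+1}=0$ there.

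Every step is uniquely solvable and preserves causality. This proves the first assertion of the theorem.

## 5. The estimates

Fix $K\ge0$. Write $U,N,P,R,\Pi$ for the sums $\sum_{k\le K}\varepsilon^kU_k$, $\sum_{k\le K}\varepsilon^kN_k$, and so on.

For $s\le d$ we have $U=\sum_{k\le K}\varepsilon^kw_k$. The sum $P$ is obtained from this by replacing each $w_k$ with its Taylor polynomial of degree $K-k$ at $s=0$. Hence, for $\varepsilon\ell_0\le s\le d$,
$$
|\partial_s^j(U-P)|\le Cs^{K+1-j}\quad(j=0,1,2),\qquad|\partial_t(U-P)|\le Cs^{K+1}.\tag{11}
$$

### Proof of (a)

We check that $S_K-u_\varepsilon$ satisfies the hypotheses of Lemma 2 with $\delta=C\varepsilon^K$. The initial and Dirichlet conditions hold exactly by construction. Each of the three recursions telescopes.

*Regular part.* By (4) and (5),
$$
\begin{aligned}
LU&=\varepsilon^K\big(\partial_tU_K+\partial_sX_K+\operatorname{div}_y(BU_K)-\varepsilon a\,\partial_s^2U_K\big),\\
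\varepsilon^{-1}\Lambda\,J(U)\cdot\nu&=\sum_{k<K}\varepsilon^k\Lambda_k\varphi+\varepsilon^K\big(U_KB\cdot e-h'X_K+\varepsilon ah'\partial_sU_K\big).
\end{aligned}
$$
So $LU=O(\varepsilon^K)$. The flux error $J(U)\cdot\nu-\varepsilon\varphi$ is $O(\varepsilon^{K+1})$ and vanishes in the end zones.

*Node part.* In the node and for $s\le d$ we have $L=\partial_t+\varepsilon^{-1}\mathcal L$. So $LN=\varepsilon^K\partial_tN_K$, and $N$ has exactly the prescribed wall flux. The $P_k$ satisfy the same recursion as the $N_k$, so $LR=\varepsilon^K\partial_tR_K$ for $z>\ell_0+2$.

*Layer part.* For $s\ge\ell-d$, equation (7) gives
$$
L\Pi=\varepsilon^K\partial_t\Pi_K-\sum_{k\le K}\varepsilon^{k-1}\partial_\zeta(\rho_k\Pi_k),\qquad
\rho_k=v(\ell-\varepsilon\zeta)-\sum_{j\le K-k}\mu_j(\varepsilon\zeta)^j .
$$
Since $|\rho_k|+|\partial_\zeta\rho_k|\le C\varepsilon^{K-k+1}(1+\zeta)^{K+1}$, we get $L\Pi=O(\varepsilon^K)$.

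It remains to consider two regions.

* In the node and for $z\le\ell_0+2$, we have $S_K=N+\chi(U-P)$. Here $\partial_tN_K$ is bounded and $s=O(\varepsilon)$, so (11) gives $LS_K=O(\varepsilon^K)$. The term $\chi(U-P)$ depends only on $(s,t)$ and carries no wall flux.
* For $z\ge\ell_0+2$, we have $S_K=U+\kappa(s)R+\kappa(\ell-s)\Pi$. The last two terms carry no wall flux. Derivatives of the cut-offs multiply $R$, $\Pi$ and their first derivatives only where $z\ge d/(2\varepsilon)$, respectively $\zeta\ge d/(2\varepsilon)$. These products are exponentially small, so again $LS_K=O(\varepsilon^K)$.

Lemma 2 gives $\|u_\varepsilon-S_K\|_*\le C\varepsilon^K$.

Finally, $|Z_k|\le C_k$, $|\nabla Z_k|\le C_k/\varepsilon$ and $|\Omega_\varepsilon|=O(\varepsilon^2)$, so $\|Z_k\|_*\le C_k'$. Taking $K=M$,
$$
\|u_\varepsilon-S_{M-1}\|_*\le\|u_\varepsilon-S_M\|_*+\varepsilon^M\|Z_M\|_*\le C_M\varepsilon^M .\qquad∎
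$$

### Proof of (b) and (c)

Take $K=M-1$. For small $\varepsilon$ we have $\chi\chi_\gamma=\chi_\gamma$, and therefore
$$
S_{M-1}-\mathcal U_{M-1}=(\chi-\chi_\gamma)(U-P)+(\kappa-1+\chi_\gamma)R .
$$
The last term is supported in $z\ge2\ell_0\varepsilon^{\gamma-1}$. It and its gradient are smaller than every power of $\varepsilon$.

The first term is supported in $s\le3\ell_0\varepsilon^\gamma$, a set of volume $O(\varepsilon^{2+\gamma})$. Also $|\partial_s(\chi-\chi_\gamma)|\le C/s$. By (11), this term is $O(\varepsilon^{\gamma M})$ and its gradient is $O(\varepsilon^{\gamma(M-1)})$. Together with (a), this proves (b).

For (c), consider $\ell_0\varepsilon^\gamma\le s\le2\ell_0\varepsilon^\gamma$, where $\chi-\chi_\gamma=1$. Put $G(t)=\partial_s^Mw_0(0,t)/M!$. Since $s\to0$ and $\varepsilon/s\to0$, Taylor's formula gives, uniformly there,
$$
U-P=s^M\big(G(t)+o(1)\big),\qquad\partial_s(U-P)=Ms^{M-1}\big(G(t)+o(1)\big).
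$$
By (10), $M!\,G=(-v(0))^{-M}\partial_t^Mw_0(0,\cdot)$. A nonzero causal function is not a polynomial, so $G\not\equiv0$. Both lower bounds now follow from (a). ∎

## 6. Comparison with the statement in [1]

**The rates.** By (a), both rates in (1) hold, and improve, for $S_{M-1}$ and every $M$. By (b) and (c), for the sums $\mathcal U_{M-1}$:

* the first estimate in (1) holds for all data if and only if $(1-\gamma)M\le\gamma$;
* the second holds for all data if and only if $(1-\gamma)M\le2+\gamma/2$.

So (1) holds verbatim for $M=1,2$ and all $\gamma\in(\frac23,1)$, and for any $M$ once $\gamma\ge M/(M+1)$.

For a counterexample outside this range, take $\varphi=0$, take $q=e^{-1/t}$ on an inlet, and let $T$ exceed the travel time $\tau(0)$. Then (c) applies, by (9). For $\gamma=\frac34$ and $M=4$, the uniform error has exact order $\varepsilon^3$, whereas (1) asserts $O(\varepsilon^{13/4})$. The cause is that $N_M$ grows like $z^M$ and is used up to $z\sim\varepsilon^{\gamma-1}$.

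**The coefficients.** The coefficients in [1] are defined as solutions of (5)–(7). By uniqueness they equal ours whenever they exist. The reduced equation printed in [1, §3.1] for $k\ge1$ omits terms caused by the varying radius; (8) is the actual compatibility condition.

**The vertex conditions.** Integrating (6) for $k=0$ over $\Xi$ gives the Kirchhoff law of [1]:
$$
\sum_{\rm branches}\pi h(0)^2v(0)\,w_0(0,t)=-\int_{\partial\Xi}\varphi^0 .\tag{12}
$$
With one outlet, this recovers the limit problem of [1].

With one inlet (branch 1) and two outlets (branches 2 and 3), [1, §3.2.4] also imposes $w_k^{(2)}(0,t)=w_k^{(1)}(0,t)$. Lemma 1 leaves no such freedom, and the condition can fail. Take a junction and data symmetric under the exchange of branches 2 and 3, with $q=0$, $\varphi=0$ and $\int\varphi^0\not\equiv0$. Then $w_0^{(1)}=0$, and uniqueness gives $w_0^{(2)}=w_0^{(3)}$. By (12), $w_0^{(2)}(0,\cdot)\not\equiv0$. The correct outlet values are those found in Step 2.

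**The flow in the node.** In [1], $V=\nabla p$ in the node, with $p$ harmonic, and $V$ is also required to equal $(v(0),0)$ on each attaching disc. Read literally, these requirements conflict: uniqueness in the Cauchy problem for harmonic functions would make $\nabla p$ constant throughout the node. One can keep the potential flow and match only normal components, or keep the smoothness and ask only that $V$ be divergence free and tangent to the wall. Hypothesis (H3) covers both readings, so all the results above hold under either.

## References

1. T. Mel'nyk, C. Rohde, *Asymptotic expansion for convection-dominated transport in a thin graph-like junction*, arXiv:2208.05812.
2. T. Mel'nyk, A. Klevtsovskiy, *Asymptotic expansion for the solution of a convection-diffusion problem in a thin graph-like junction*, arXiv:2112.15525.
3. T. Mel'nyk, C. Rohde, *Asymptotic approximations for semilinear parabolic convection-dominated transport problems in thin graph-like networks*, arXiv:2302.10105.
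4. T. Mel'nyk, C. Rohde, *Puiseux asymptotic expansions for convection-dominated transport problems in thin graph-like networks: strong boundary interactions*, arXiv:2307.02387.
5. T. Mel'nyk, C. Rohde, *Dimension reduction and asymptotic approximation of reactive transport in a bulk domain with a branched thin fracture*, arXiv:2607.29605.
6. H. Egger, N. Philippi, *On the transport limit of singularly perturbed convection–diffusion problems on networks*, Math. Methods Appl. Sci. 44 (2021); arXiv:2004.09490.
7. I. Pettersson, A. Piatnitski, *Stationary convection-diffusion equation in an infinite cylinder*, arXiv:1704.03893.
8. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
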